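\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bbm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{exploration}[theorem]{Exploration}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\vM}{\vec{\mathscr{M}}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bz}{\mathbf{z}}
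\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bbx}{\mathbbm{x}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\TYPE}{\mathbf{t}}
\newcommand{\Exp}{\operatorname{Exp}}

\title{Degree corrected stochastic block model:\\ excursion representation and scaling limits\\ for arbitrary connection matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the connected components of the degree-corrected stochastic block model. Clancy, Konarovskyi and Limic (2024) represented them by the excursions of a real-valued process, obtained by following a random field along a curve. Their theorem requires the off-diagonal part of the connection matrix to have product form, which fails for generic matrices with four or more blocks.

We show that such a curve exists for every field and every positive direction. For the block model we construct it explicitly, for every symmetric non-negative matrix and all square-summable weights. We then determine the scaling limit of the component weights, for any number of blocks satisfying the Aldous--Limic conditions. The critical window is characterized by one eigenvalue, and every limit is described by the excursions of a real-valued process. This includes the interacting multiplicative coalescent of Konarovskyi and Limic (2021).
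\end{abstract}

\tableofcontents

\section{Introduction}

Most sparse random graphs acquire a giant component when their edge density crosses a threshold. Bollob\'as, Janson and Riordan \cite{BJR} located this threshold for a wide class of models. Much less is known about the components in the critical window around it.

The standard tool in that window is due to Aldous \cite{Aldous}. One explores the graph with a walk whose excursions above past infima correspond to the components, and then passes to the limit in the walk. Aldous and Limic \cite{AL} did this for rank-one graphs, in which two vertices are joined at a rate proportional to the product of their weights.

Networks with communities are not of this kind. In the degree-corrected stochastic block model (DCSBM) of \cite{KN}, the vertices are divided into $m$ blocks, and the rate is multiplied by an entry of an $m\times m$ matrix $Q$. Konarovskyi and Limic \cite{KL} showed that weakly coupled critical blocks lead to a new limit, the interacting multiplicative coalescent. Clancy, Konarovskyi and Limic \cite{CKL} encoded the DCSBM by a random field with $m$ time parameters. They reduced the field to a real-valued process under the assumption that
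\begin{equation}\label{eq:product}
Q_{i,j}/Q_{i,i}=\rho_i\nu_j\quad\text{for all } i\ne j,\qquad\text{for some }\vec\rho,\vec\nu\in(0,\infty)^m .
\end{equation}
This excludes zero entries, and for $m\ge4$ it forces identities such as $Q_{1,2}Q_{3,4}=Q_{1,3}Q_{2,4}$. Clancy \cite{Clancy} then used the field to obtain scaling limits for $m=2$.

The main goal of this paper is an excursion representation with no condition on $Q$ (Theorems \ref{thm:curve} and \ref{thm:graph}). It also holds for infinitely many vertices with square-summable weights, so it applies to the limit objects as well as to finite graphs. We use this to find the scaling limit for every $m$ and every strength of coupling between the blocks (Theorem \ref{thm:limit} and Corollary \ref{cor:window}).

\section{Model and Results}

Inequalities between vectors are coordinatewise, and a strict inequality is strict in every coordinate. We write $\vec 1=(1,\dots,1)$, and $\Exp(c)$ for the exponential law of rate $c$, with $\Exp(0)$ the point mass at $\infty$. The set $\ell^p_\downarrow$ consists of the non-negative non-increasing sequences $\mathbf x$ with $\sigma_p(\mathbf x):=\sum_l x_l^p<\infty$.

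\subsection{Graphical Models}

Fix $\bW=(\bw^1,\dots,\bw^m)\in(\ell^2_\downarrow)^m$ and a symmetric $m\times m$ matrix $Q$ with non-negative entries. The vertex set $\cV$ consists of the pairs $v=(l,i)$ with $w^i_l>0$, and it may be infinite. Such a vertex has type $\TYPE(v)=i$ and weight $w_v=w_l^i$. In the graph $\G=\G(\bW,Q)$, distinct vertices $u,v$ are joined with probability $1-\exp(-Q_{\TYPE(u),\TYPE(v)}w_uw_v)$, independently over pairs.

For $\cA\subset\cV$, let $\vM(\cA)$ be the vector whose $i$th coordinate is the total weight of the type $i$ vertices of $\cA$. The letter $\cC$ always denotes a connected component. In a rank-one graph with square-summable weights, the component weights are almost surely square summable \cite[Proposition 5]{Aldous}. Replacing every entry of $Q$ by the largest one, we deduce that
\begin{equation}\label{eq:l2}
\sum_{\cC}\|\vM(\cC)\|_1^2<\infty\quad\text{almost surely.}
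\end{equation}

\subsection{First hitting times of fields}

A \emph{field} is a map $\bbx=(x_1,\dots,x_m):\R_+^m\to\R^m$ of the form $x_i(\vec t)=\sum_j x_{i,j}(t_j)$. Here each $x_{i,j}$ is c\`adl\`ag with no negative jumps, $x_{i,j}(0-)=x_{i,j}(0)=0$, and $x_{i,j}$ is non-decreasing for $i\ne j$. In $\bbx(\vec t-)$ the left limit is taken in each variable. Given $\vec\rho\in(0,\infty)^m$, put
\[
\cK(y)=\{\vec t\in\R_+^m:\ \bbx(\vec t-)\le-\vec\rho y\},\qquad I=\{y\ge0:\ \cK(y)\ne\emptyset\}.
\]
For $y\in I$ the set $\cK(y)$ has a least element $\bT(y)$, and $\bbx(\bT(y)-)=-\vec\rho y$ (see Lemma \ref{lem:T}). Thus $\bT(y)$ is the first hitting time of Chaumont and Marolleau \cite{CM}, and $I$ is the interval on which all its coordinates are finite.

We now define the field of the DCSBM. Fix a normalizing vector $\vec d\in(0,\infty)^m$ and set $R_{i,j}=Q_{i,j}/d_i$. Take independent \emph{clocks} $\xi_v\sim\Exp(d_{\TYPE(v)}w_v)$, and let
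\begin{equation}\label{eq:X}
F_j(t)=\sum_{v:\,\TYPE(v)=j}w_v1_{[\xi_v\le t]},\qquad \vec F(\vec t)=(F_j(t_j))_{j\le m},\qquad \bbX(\vec t)=-\vec t+R\vec F(\vec t).
\end{equation}
The sums are finite because $\E F_j(t)\le d_jt\,\sigma_2(\bw^j)$. If $\cV$ is finite and $d_i=Q_{i,i}>0$, then $\bbX$ is the field of \cite{CKL}. As in that paper, the \emph{scaled mass} of a component is $\sS(\cC)=\sum_{v\in\cC}\rho_{\TYPE(v)}d_{\TYPE(v)}w_v$.

\subsection{From fields to processes}

A \emph{curve} is a continuous map $\vec\gamma:\R_+\to\R_+^m$ with non-decreasing coordinates and $\vec\gamma(0)=\vec0$. It has \emph{unit speed} if $\|\vec\gamma(s)\|_1=s$ for all $s$, and then it is $1$-Lipschitz. For a c\`adl\`ag function $f$ with no negative jumps, let $\underline f(s)=\inf_{u\le s}f(u)$. The \emph{excursion intervals} of $f$ are the connected components of the open set $\{s>0: f(s-)>\underline f(s)\}$.

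\begin{theorem}\label{thm:curve}
For every field $\bbx$ and every $\vec\rho\in(0,\infty)^m$ there is a unit speed curve $\vec\gamma$ such that, for all $y\in I$ and all $i\le m$,
\[
\vec\gamma(\|\bT(y)\|_1)=\bT(y)\qquad\text{and}\qquad \inf\{s\ge0:\ (x_i\circ\vec\gamma)(s-)=-\rho_iy\}=\|\bT(y)\|_1 .
\]
\end{theorem}

This is the conclusion of \cite[Theorem 2.8]{CKL}. There it is assumed that $x_{i,l}/\rho_i=x_{j,l}/\rho_j$ whenever $i,j\ne l$, and that each $x_{i,i}$ takes negative values immediately and is unbounded below. None of these assumptions is needed.

For the DCSBM we can say more. The following is our main result.

\begin{theorem}\label{thm:graph}
Let $\bW\in(\ell^2_\downarrow)^m$, let $Q$ be any symmetric non-negative matrix, and let $\vec d,\vec\rho\in(0,\infty)^m$. One can couple $\G$, the clocks, and variables $(Y_\cC)$ which given $\G$ are independent with laws $\Exp(\sS(\cC))$, so that the following holds almost surely for a curve $\vec\eta$ determined by $\vec F$.
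\begin{enumerate}
\item[(1)] Let $\bM(y)=\sum_\cC\vM(\cC)1_{[Y_\cC<y]}$. The hitting times of $\bbX$ are finite, and for all $y\ge0$
\[
\bT(y)=\vec\rho y+R\bM(y),\qquad \vec F(\bT(y)-)=\bM(y).
\]
\item[(2)] The process
\[
H(s)=-s+\sum_{j=1}^mF_j(\eta_j(s))
\]
has one excursion interval $(l_\cC,r_\cC)$ for each component, and no others. These intervals occur in the order of the $Y_\cC$, and
\[
r_\cC-l_\cC=\|\vM(\cC)\|_1,\qquad \vec F(\vec\eta(r_\cC))-\vec F(\vec\eta(l_\cC)-)=\vM(\cC).
\]
\item[(3)] If no row of $Q$ is zero, then $\vec\eta$ has a unit speed reparametrization $\vec\gamma$, which has the properties in Theorem \ref{thm:curve}. For every $\vec b\in\R_+^m$ with $R^{\top}\vec b>\vec0$, the excursion intervals of $\vec b\cdot(\bbX\circ\vec\gamma)$ are exactly the intervals $(\|\bT(Y_\cC)\|_1,\|\bT(Y_\cC+)\|_1)$. The increments of $\vec\gamma$ over them are the vectors $R\vM(\cC)$.
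\end{enumerate}
\end{theorem}

In (3) one can always take $\vec b=\vec1$, and one can take the $i$th basis vector when the $i$th row of $Q$ is positive. Condition \eqref{eq:product} makes all rows positive, so (3) contains \cite[Theorem 2.9]{CKL}. Part (2) gives the weights $\vM(\cC)$ themselves, which cannot be recovered from $R\vM(\cC)$ by inversion when $R$ is singular.

The curve is explicit. It passes through all the points $\bT(y)$, and it crosses a jump of $\bT$ at $y$ along the polygonal line with vertices
\begin{equation}\label{eq:iterate}
\vec t^{\,0}=\bT(y),\qquad \vec t^{\,k+1}=\vec t^{\,k}+\bbX(\vec t^{\,k})+\vec\rho y .
\end{equation}

\subsection{The critical window}

Consider a sequence $\G_n=\G(\bW^{(n)},Q^{(n)})$ with $m$ non-empty blocks. We impose the conditions of \cite{AL} on each block. That is, for some $\beta_i\ge0$ and $\bc_i\in\ell^3_\downarrow$,
\begin{equation}\label{eq:AL}
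\sigma_2(\bw^{(n),i})\to0,\qquad \frac{w^{(n),i}_p}{\sigma_2(\bw^{(n),i})}\to c_{i,p}\ \ (p\ge1),\qquad \frac{\sigma_3(\bw^{(n),i})}{\sigma_2(\bw^{(n),i})^3}\to\beta_i+\sigma_3(\bc_i).
\end{equation}
A pair $(\beta,\bc)$, or the corresponding block, is \emph{non-degenerate} if $\beta>0$ or $\bc\notin\ell^2_\downarrow$. In rank one, the position in the window is measured by $q-1/\sigma_2(\bw)$. Its analogue here is the symmetric matrix
\[
A_n=Q^{(n)}-D_n^{-1},\qquad D_n=\operatorname{diag}\big(\sigma_2(\bw^{(n),1}),\dots,\sigma_2(\bw^{(n),m})\big).
\]
Let $\lambda_n$ be its largest eigenvalue. Some eigenvalues of $A_n$ may tend to $-\infty$, so we ask only for the convergence of the matrix exponential $e^{A_n}$.

\begin{lemma}\label{lem:matrix}
If $e^{A_n}$ converges, then its limit is $Ue^{\Lambda}U^{\top}$, where for some $0\le\hat m\le m$
\begin{itemize}
\item $U$ is an $m\times\hat m$ matrix with non-negative entries and orthonormal columns;
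\item $\Lambda$ is a symmetric $\hat m\times\hat m$ matrix with non-negative off-diagonal entries.
\end{itemize}
For every $\alpha>\sup_n\lambda_n$, the matrices $(\alpha-A_n)^{-1}$ have non-negative entries and converge to $U(\alpha-\Lambda)^{-1}U^\top$.
\end{lemma}

The columns of $U$ have disjoint supports, which we call \emph{classes}. The blocks of one class fuse in the limit, and $\Lambda$ describes the interaction between classes.

For a Brownian motion $B$ and independent $\chi_p\sim\Exp(c_p)$, the thinned L\'evy process of \cite{AL} is
\begin{equation}\label{eq:W}
W^{\beta,\bc}(t)=\sqrt\beta B(t)-\tfrac12\beta t^2+\sum_pc_p\big(1_{[\chi_p\le t]}-c_pt\big).
\end{equation}
Let $Z_1,\dots,Z_m$ be independent, with $Z_i$ distributed as $W^{\beta_i,\bc_i}$, and write $\vec Z(\vec t)=(Z_i(t_i))_{i\le m}$. Define a field on $\R_+^{\hat m}$ and a direction by
\[
\bbL(\vec s)=\Lambda\vec s+U^\top\vec Z(U\vec s),\qquad \vec\rho_\infty=U^\top\vec1 .
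\]
Let $\bT_\infty$ denote the hitting times of $\bbL$ in the direction $\vec\rho_\infty$.

Finally, let $\ell^{2,m}$ be the space of countable unordered families of non-zero vectors in $\R_+^m$ with square-summable norms. To define the distance between two families, pad both with infinitely many zeros and take the infimum of $(\sum_r\|\vec z_r-\vec z_r^{\,\prime}\|_1^2)^{1/2}$ over all enumerations. Convergence in $\ell^{2,m}$ implies convergence of the ordered norms in $\ell^2_\downarrow$.

\begin{theorem}\label{thm:limit}
Assume \eqref{eq:AL}, and let $\bz_n\in\ell^{2,m}$ be the family of the vectors $\vM(\cC)$ in $\G_n$.
\begin{enumerate}
\item[(1)] If $\lambda_n\to+\infty$, then $\sum_\cC\|\vM(\cC)\|_1^2\to\infty$ in probability.
\item[(2)] Suppose that $e^{A_n}\to Ue^\Lambda U^\top$ and that every class contains a non-degenerate block. Then $\bT_\infty$ is finite and equals the sum of its jumps $\vec\Delta_r$, and
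\[
\bz_n\Longrightarrow(U\vec\Delta_r)_r\qquad\text{in }\ell^{2,m}.
\]
For $\hat m=0$ the limit is the empty family.
\item[(3)] In the setting of (2) with $\hat m\ge1$, there is a unit speed curve $\vec\gamma$ in $\R_+^{\hat m}$, determined by $\bbL$, such that the $\vec\Delta_r$ are exactly the increments of $\vec\gamma$ over the excursion intervals of $\vec1\cdot(\bbL\circ\vec\gamma)$.
\end{enumerate}
\end{theorem}

The sequence $e^{A_n}$ is bounded if and only if $\sup_n\lambda_n<\infty$. Passing to subsequences gives the following.

\begin{corollary}\label{cor:window}
Assume \eqref{eq:AL} with all blocks non-degenerate, and let the symmetric non-negative matrices $Q^{(n)}$ be arbitrary. The laws of $\bz_n$ are relatively compact if and only if $\sup_n\lambda_n<\infty$. Every subsequential limit has the form given in Theorem \ref{thm:limit}.
\end{corollary}

\subsection{Comments on particular regimes}

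\subsubsection{Weakly coupled blocks}
If $A_n$ converges, then $U$ is the identity and $\Lambda=\lim A_n$. For non-degenerate blocks, the ordered total weights then converge in $\ell^2_\downarrow$ to the ordered excursion lengths of $\vec1\cdot(\bbL\circ\vec\gamma)$. The model of \cite{KL} has $n$ vertices of weight $n^{-2/3}$ in each block, with $Q_{i,i}^{(n)}-n^{1/3}\to\lambda$ and $Q_{i,j}^{(n)}\to\mu$ for $i\neq j$. We thus obtain an excursion representation of the interacting multiplicative coalescent at each fixed $(\lambda,\mu)$.

\subsubsection{Strongly coupled blocks}
Suppose that $Q^{(n)}=D_n^{-1/2}KD_n^{-1/2}+\Lambda_0+o(1)$, where $K$ is symmetric and non-negative with largest eigenvalue $1$, and that the diagonal entries of $D_n$ are asymptotically equal. A Schur complement computation shows that the columns of $U$ are the Perron vectors of those irreducible blocks of $K$ which have eigenvalue $1$, and that $\Lambda=U^\top\Lambda_0U$. For $m=2$ this covers the classic, interacting and nearly bipartite regimes of \cite{Clancy}.

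\subsubsection{Intermediate couplings}
The theorem requires neither such an expansion nor comparable entries of $D_n$. For example, take $m=3$ and $A_n=\Lambda_0-b_n\vec u\,\vec u^{\top}$, where $\vec u=(1,-1,0)^\top$ and $b_n\to\infty$ arbitrarily slowly. The first two blocks fuse into one class, which interacts with the third.

\section{Discussion}

\subsection{Past and related work}

The field \eqref{eq:X} and the idea of following it along a curve are due to Clancy, Konarovskyi and Limic \cite{CKL}, building on Limic \cite{Limic} and on \cite{CM}. For finite $\cV$ and $d_i=Q_{i,i}>0$, the law of $\bT$ in Theorem \ref{thm:graph}(1) is their result (Theorem 2.6 and Section 4 there), and they also allow $\vec\rho$ to have zero coordinates. Our Section \ref{sec:two} adapts their comparison of two explorations, treating a whole generation at each step. Exponential thresholds of this kind go back to Sellke \cite{Sellke}. The iteration in Section \ref{sec:curve} is a version of the one used in \cite{CM} to construct hitting times.

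In rank one, Martin and R\'ath \cite{MR} gave an encoding for all square-summable weights. They also proved that the excursion levels of \eqref{eq:W} are conditionally exponential, which we recover in Lemma \ref{lem:rankone}(i). Lemma \ref{lem:sb} is a vector-valued variant of Aldous' size-biasing argument \cite[Proposition 15]{Aldous}. The structure of non-negative projections behind Lemma \ref{lem:matrix} is classical \cite{Flor}.

The closest predecessor of Theorem \ref{thm:limit} is \cite{Clancy}, which treats two blocks, allows a zero diagonal, and extends results of \cite{Federico,Wang} on bipartite graphs. In the interacting regime its limit theorem concerns the weights of the first type. The paper \cite{KL} treats any number of identical homogeneous blocks, without an excursion description. A degree-corrected limit theorem under a product condition like \eqref{eq:product}, in a space like $\ell^{2,m}$, is announced in \cite[Section 3.2]{CKL}. In the supercritical phase, the hitting times of the field are used for general $m$ in \cite{ClancyCLT}.

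For irreducible kernels in the Erd\H{o}s--R\'enyi universality class, critical limits were obtained by other methods in \cite{BBSW,BBBSW,HS}. These papers also describe distances or surplus edges, which we do not. Theorem \ref{thm:limit} adds heavy-tailed weights and several interacting classes.

\subsection{Future work}

Our results concern one matrix $Q$ at a time. It would be interesting to encode an increasing family of matrices simultaneously, as in \cite{Limic,MR} for $m=1$. We also leave aside classes in which every block is degenerate.

The rest of the paper is organized as follows. Section \ref{sec:bfw} builds the clocks from the graph. Section \ref{sec:exc} proves Theorems \ref{thm:curve} and \ref{thm:graph}, and Section \ref{sec:limit} proves Lemma \ref{lem:matrix} and Theorem \ref{thm:limit}.

\section{Breadth-first walk}\label{sec:bfw}

\subsection{Clocks built from the graph}

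Take independent variables
\[
E_v\sim\Exp(\rho_{\TYPE(v)}d_{\TYPE(v)}w_v),\qquad \theta_{u,v}=\theta_{v,u}\sim\Exp(Q_{\TYPE(u),\TYPE(v)}w_uw_v),
\]
indexed by the vertices and by the unordered pairs of distinct vertices. We realize $\G$ by joining $u$ and $v$ when $\theta_{u,v}<1$.

By \eqref{eq:l2} each $\sS(\cC)$ is finite. Hence $Y_\cC=\min_{v\in\cC}E_v$ is attained at a unique vertex, the \emph{root} of $\cC$. Given $\G$, the \emph{levels} $Y_\cC$ are independent with laws $\Exp(\sS(\cC))$, so they are positive and distinct. Define $\bM$ as in Theorem \ref{thm:graph}. It is finite, since
\[
\E\big[\|\bM(y)\|_1\,\big|\,\G\big]\le y\sum_\cC\|\vM(\cC)\|_1\sS(\cC)<\infty .
\]

Fix a component $\cC$, and let $\cC_k$ be the set of its vertices at distance $k\ge0$ from the root. Suppressing $\cC$ from the notation, put
\[
\vec g^{\,k}=\vM(\cC_k),\qquad \vec a^{\,k}=\bM(Y_\cC)+\sum_{j<k}\vec g^{\,j},\qquad \vec t^{\,k}=\vec\rho\,Y_\cC+R\vec a^{\,k}.
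\]
For $v\in\cC_{k+1}$ let $\theta_v=\inf_{u\in\cC_k}\theta_{u,v}<1$. For $v\in\cC$ of type $i$ define
\begin{equation}\label{eq:clocks}
\xi_v=t_i^0\quad\text{if $v$ is the root},\qquad \xi_v=t_i^k+\theta_v(R\vec g^{\,k})_i\quad\text{if }v\in\cC_{k+1}.
\end{equation}

Almost surely every $\theta_v$ is positive. To see this, fix $k$ and vertices $o\ne v$, and let $\cA$ be the sphere of radius $k$ around $o$ in the graph with $v$ deleted. It has finite weight and is independent of $(\theta_{u,v})_u$, so $\inf_{u\in\cA}\theta_{u,v}>0$ almost surely. If $o$ is the root of $\cC$ and $v\in\cC_{k+1}$, then $\cA=\cC_k$.

A type $i$ vertex of $\cC_{k+1}$ has a neighbor in $\cC_k$, which forces $(R\vec g^{\,k})_i>0$. Therefore
\begin{equation}\label{eq:between}
t_i^k<\xi_v<t_i^{k+1}\qquad\text{for every }v\in\cC_{k+1}\text{ of type }i.
\end{equation}

\begin{proposition}\label{prop:clocks}
The variables \eqref{eq:clocks} are independent, and $\xi_v\sim\Exp(d_{\TYPE(v)}w_v)$.
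\end{proposition}

\subsection{Two explorations}\label{sec:two}

We first prove the proposition for finite $\cV$.

\begin{exploration}
The state consists of a level $y$, a time $\vec t$, an active set $\cA$ and an unexplored set $\cU$. Initially it is $(0,\vec0,\emptyset,\cV)$. While $\cU\ne\emptyset$, the algorithm receives numbers $(e_v)_{v\in\cU}$ and makes one of two steps.
\begin{itemize}
\item \textbf{Root step}, if $\cA=\emptyset$. Put $\vec h=\vec\rho$ and $e=\min_ve_v$. Let $\cA'$ consist of the minimizer, and increase $y$ by $e$.
\item \textbf{Generation step}, if $\cA\ne\emptyset$. Put $\vec h=R\vM(\cA)$, $e=1$ and $\cA'=\{v\in\cU:e_v<1\}$.
\end{itemize}
In both cases, each $v\in\cA'$ of type $i$ gets the label $t_i+e_vh_i$. Then $(\vec t,\cA,\cU)$ is replaced by $(\vec t+e\vec h,\cA',\cU\setminus\cA')$.
\end{exploration}

The \emph{history} is the list of past states and labels. We supply the numbers $e_v$ in two ways.

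The \emph{field exploration} uses independent $\xi'_v\sim\Exp(d_{\TYPE(v)}w_v)$. For $v$ of type $i$ it takes $e_v=(\xi_v'-t_i)/h_i$, read as $\infty$ if $h_i=0$. A step reveals about a vertex which stays unexplored only that $\xi'_v$ exceeds the new value of $t_i$. By induction and lack of memory, given the history, the $\xi'_v-t_i$ with $v\in\cU$ are independent with laws $\Exp(d_iw_v)$. So the $e_v$ are conditionally independent with laws $\Exp(h_id_iw_v)$. The label of $v$ is $\xi'_v$.

The \emph{graph exploration} takes $e_v=E_v-y$ in a root step, and $e_v=\min_{u\in\cA}\theta_{u,v}$ in a generation step. It finds the components in the order of their levels, one generation at a time, and $\vec t=\vec t^{\,k}$ when $\cA=\cC_k$. Its labels are therefore \eqref{eq:clocks}. By induction, given the history, the variables $E_v-y$ and $\theta_{u,v}$, for $v\in\cU$ and $u\in\cA\cup\cU$, are independent exponentials with their original rates. Since
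\[
\sum_{u\in\cA}Q_{i,\TYPE(u)}w_uw_v=(R\vM(\cA))_i\,d_iw_v,
\]
in both kinds of step the $e_v$ are again conditionally independent with laws $\Exp(h_id_iw_v)$.

The two histories have the same transition probabilities. Their labels thus have the same joint law, which proves Proposition \ref{prop:clocks} for finite $\cV$.

\subsection{Proof of Proposition \ref{prop:clocks} for infinitely many vertices}

Take finite sets $\cV^N\uparrow\cV$. Apply the construction to the subgraph induced by $\cV^N$, with the same $E_v$ and $\theta_{u,v}$, and mark the resulting objects by $N$. By the finite case, it suffices to show that $\xi^N_v\to\xi_v$ almost surely for each $v$.

The vector $\bM^N(y)$ is the weight of the set of vertices connected within $\cV^N$ to some $u$ with $E_u<y$. These sets increase with $N$, and $\bM^N(y)\uparrow\bM(y)$ for all $y$ simultaneously.

Let $v\in\cC$, and let $o$ be the root of $\cC$. For large $N$, the set $\cV^N$ contains a shortest path from $o$ to $v$. The component of $v$ in the subgraph then has root $o$ and level $Y_\cC$, and $v$ lies in the same generation as in $\G$. Balls around $o$ increase to the corresponding balls of $\G$, so $\vec t^{\,k,N}\to\vec t^{\,k}$ for every $k$.

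Suppose that $v\in\cC_{k+1}$. A neighbor of $v$ in $\cC^N_k$ lies in $\cC_k$, and each vertex of $\cC_k$ lies in $\cC_k^N$ for large $N$. Hence $\theta_v^N\to\theta_v$. Now \eqref{eq:clocks} gives $\xi_v^N\to\xi_v$. \qed

\section{Excursion representation}\label{sec:exc}

\subsection{Preliminary properties of \texorpdfstring{$\bT(y)$}{T(y)}}

Fix a field $\bbx$ and $\vec\rho\in(0,\infty)^m$. There are no negative jumps, so $\vec t\mapsto\bbx(\vec t-)$ is lower semicontinuous and $\bbx$ is upper semicontinuous. The first lemma is essentially contained in \cite{CM,CKL}. We include the short proof.

\begin{lemma}\label{lem:T}
For $y\in I$, the set $\cK(y)$ has a least element $\bT(y)$, and $\bbx(\bT(y)-)=-\vec\rho y$. Moreover $\bT(0)=\vec0$, and each coordinate of $\bT$ is strictly increasing and left-continuous on $I$.
\end{lemma}

\begin{proof}
The set $\cK(y)$ is closed. It is stable under coordinatewise minima, because $x_i(\vec t-)$ is non-decreasing in $t_j$ for $j\ne i$. An element of smallest norm is therefore least. If $x_i(\bT(y)-)<-\rho_iy$, then $T_i(y)>0$, and lowering this coordinate slightly keeps the point in $\cK(y)$. This is impossible, so equality holds.

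Clearly $\bT$ is non-decreasing and $\bT(0)=\vec0$. If $y<y'$ and $T_i(y)=T_i(y')$, then $-\rho_iy=x_i(\bT(y)-)\le x_i(\bT(y')-)=-\rho_iy'$, which is false. Finally, $\lim_{y'\uparrow y}\bT(y')$ belongs to $\cK(y)$ by lower semicontinuity, so it equals $\bT(y)$.
\end{proof}

\begin{lemma}\label{lem:barrier}
Let $0\le y<y'$ with $y'\in I$. If a curve $\vec\eta$ satisfies $\bbx\circ\vec\eta\ge-\vec\rho y$ on $[0,s_0]$, then $\vec\eta(s_0)<\bT(y')$.
\end{lemma}

\begin{proof}
Otherwise there is a first time $s_1\in(0,s_0]$ at which $\eta_i(s_1)=T_i(y')$ for some $i$. For $s<s_1$ we have $\vec\eta(s)<\bT(y')$, so
\[
-\rho_iy\le x_{i,i}(\eta_i(s))+\sum_{j\ne i}x_{i,j}(T_j(y')-).
\]
As $s\uparrow s_1$, the right side tends to $x_i(\bT(y')-)=-\rho_iy'$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:curve}}\label{sec:curve}

\emph{Step 1: joining two hitting times.} Let $y<y'$ be in $I$. We construct a non-decreasing continuous path from $\bT(y)$ to $\bT(y')$ on which $\bbx\ge-\vec\rho y'$.

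Put $\vec p^{\,0}=\bT(y)$. Suppose that $\vec p^{\,k}\le\bT(y')$ and $\bbx(\vec p^{\,k}-)\ge-\vec\rho y'$, as is the case for $k=0$. Let $p_i^{k+1}$ be the least $u\ge p_i^k$ such that
\begin{equation}\label{eq:step}
x_{i,i}(u-)+\sum_{j\ne i}x_{i,j}(p_j^k-)\le-\rho_iy' .
\end{equation}
The value $u=T_i(y')$ qualifies, so $\vec p^{\,k+1}$ exists and is at most $\bT(y')$.

For $u\in[p_i^k,p_i^{k+1}]$, the left side of \eqref{eq:step} is at least $-\rho_iy'$. This follows from minimality and left-continuity if $p_i^k<p_i^{k+1}$, and from the induction hypothesis otherwise. Hence $\bbx(\vec t)\ge\bbx(\vec t-)\ge-\vec\rho y'$ whenever $\vec p^{\,k}\le\vec t\le\vec p^{\,k+1}$, and the induction continues.

Take $u=p_i^{k+1}$ in \eqref{eq:step} and let $k\to\infty$. The increasing limit of $\vec p^{\,k}$ lies in $\cK(y')$, so it is $\bT(y')$. The polygonal line through the $\vec p^{\,k}$, together with this endpoint, is the required path.

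\emph{Step 2: compactness.} Take increasing finite sets $I_n\subset I$ containing $0$, whose union $I_\infty$ is dense in $I$. Concatenate the paths of Step 1 between consecutive points of $I_n$, continue along a ray in the direction $\vec 1$, and parametrize by unit speed. By the Arzel\`a--Ascoli theorem, a subsequence of these curves converges locally uniformly to a unit speed curve $\vec\gamma$. For each $y\in I_\infty$,
\begin{equation}\label{eq:good}
\vec\gamma(\|\bT(y)\|_1)=\bT(y)\qquad\text{and}\qquad \bbx\circ\vec\gamma\ge-\vec\rho y\ \text{ on }[0,\|\bT(y)\|_1].
\end{equation}
Indeed, the $n$th curve has these properties once $y\in I_n$, and $\bbx$ is upper semicontinuous.

\emph{Step 3: all levels.} The case $y=0$ is trivial, so let $y\in I$ be positive. The first identity of the theorem follows from \eqref{eq:good} by left-continuity. Given $s<\|\bT(y)\|_1$, choose $y'\in I_\infty$ with $y'<y$ and $s\le\|\bT(y')\|_1$. Then
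\[
(x_i\circ\vec\gamma)(s-)\ge-\rho_iy'>-\rho_iy\qquad\text{and}\qquad\vec\gamma(s)\le\bT(y')<\bT(y).
\]
Thus every coordinate of $\vec\gamma$ approaches that of $\bT(y)$ strictly from below. The left limit of $x_i\circ\vec\gamma$ at $\|\bT(y)\|_1$ is therefore $x_i(\bT(y)-)=-\rho_iy$. \qed

\subsection{Proof of Theorem \ref{thm:graph}}\label{sec:graphproof}

We use the coupling of Section \ref{sec:bfw}. By Proposition \ref{prop:clocks} the clocks have the right law. The rest of the argument is pathwise.

\emph{Step 1: values of $\vec F$.} Let $\bS(y)=\vec\rho y+R\bM(y)$. Its coordinates are strictly increasing and left-continuous. For each component, $\vec t^{\,0}=\bS(Y_\cC)$ and $\vec t^{\,k}\uparrow\bS(Y_\cC+)$. So the clock of a type $i$ vertex of $\cC$ lies in $[S_i(Y_\cC),S_i(Y_\cC+)]$. Together with \eqref{eq:clocks} and \eqref{eq:between}, this gives
\begin{equation}\label{eq:F}
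\vec F(\bS(y)-)=\bM(y),\qquad \vec F(\bS(y+))=\bM(y+),\qquad \vec F(\vec t^{\,k})=\vec a^{\,k+1}.
\end{equation}

\emph{Step 2: the curve.} Let $L(y)=y+\|\bM(y)\|_1$. The intervals $[L(y),L(y+)]$, $y\ge0$, partition $\R_+$. Set $\ell(s)=y$ for $s\in[L(y),L(y+)]$. If $y$ is not a level, this interval is a single point $s$, and we set $\vec\mu(s)=\bM(y)$.

If $y=Y_\cC$, denote the interval by $[l_\cC,r_\cC]$. Its length is $\|\vM(\cC)\|_1$. On it, let $\vec\mu$ move at unit speed along the polygonal line $\vec a^{\,0},\vec a^{\,1},\dots$ from $\bM(Y_\cC)$ to $\bM(Y_\cC+)$. Each $s\in[l_\cC,r_\cC)$ then has a unique representation
\begin{equation}\label{eq:side}
\vec\mu(s)=\vec a^{\,k}+\phi\,\vec g^{\,k},\qquad \vec g^{\,k}\ne\vec0,\quad 0\le\phi<1 .
\end{equation}
The functions $\ell$ and $\vec\mu$ are non-decreasing and satisfy $\ell(s)+\|\vec\mu(s)\|_1=s$, so they are continuous. Define
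\[
\vec\eta=\vec\rho\,\ell+R\vec\mu,\qquad \vec q=\vec F\circ\vec\eta-\vec\mu .
\]
The vector $\vec q$ is the weight which has been discovered but not yet explored. By definition,
\begin{equation}\label{eq:queue}
\bbX\circ\vec\eta=R\vec q-\vec\rho\,\ell,\qquad H=\vec1\cdot\vec q-\ell .
\end{equation}

\emph{Step 3: the zeros of $\vec q$.} Let $O=\bigcup_\cC(l_\cC,r_\cC)$. We claim that
\begin{equation}\label{eq:zeros}
\vec q\ge\vec0,\qquad \{s>0:\ \vec q(s-)\ne\vec0\}=O .
\end{equation}
By \eqref{eq:F}, $\vec q(L(y+))=\vec0$ for every $y$, and for $s$ as in \eqref{eq:side}
\[
(1-\phi)\vec g^{\,k}\le\vec q(s)\le\vec\mu(r_\cC)-\vec\mu(s).
\]
Hence $\vec q\ge\vec0$ and $\vec q(r_\cC-)=\vec0$. Also $\vec q(L(y)-)=\vec0$ for $y>0$, because the zeros $L(y'+)$ increase strictly to $L(y)$ as $y'\uparrow y$. This covers all $s\notin O$.

Now let $s\in O$. If $\phi>0$, the lower bound gives $\vec q(s-)\ge(1-\phi)\vec g^{\,k}$. If $\phi=0$, then $k\ge1$. As $s'\uparrow s$, the sum $\vec F(\vec\eta(s'))$ includes every vertex counted in $\vec F(\vec t^{\,k-1})=\vec a^{\,k}$. By the strict upper bound in \eqref{eq:between}, it also eventually includes each vertex of $\cC_k$. So $\vec q(s-)\ge\vec g^{\,k}$, and \eqref{eq:zeros} follows.

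\emph{Step 4: the hitting times.} By \eqref{eq:F}, $\bbX(\bS(y)-)=-\vec\rho y$. Hence $I=\R_+$ and $\bT\le\bS$. By \eqref{eq:queue} and \eqref{eq:zeros}, $\bbX\circ\vec\eta\ge-\vec\rho y$ on $[0,L(y)]$. Lemma \ref{lem:barrier} gives $\bS(y)=\vec\eta(L(y))<\bT(y')$ for $y<y'$. Letting $y\uparrow y'$ we get $\bS=\bT$, which proves (1).

It follows that $\vec F$ determines $\bM$, and hence the levels. It then determines each $\vec a^{\,k}$ through $\vec a^{\,k+1}=\vec F(\vec\rho\,Y_\cC+R\vec a^{\,k})$. So $\ell$, $\vec\mu$ and $\vec\eta$ are functions of $\vec F$, and \eqref{eq:iterate} holds.

\emph{Step 5: the excursions.} We use the following criterion.
\begin{itemize}
\item[($*$)] Let $c>0$. Let $\psi\ge0$ be c\`adl\`ag with no negative jumps, with $\psi(0)=0$ and $\{s>0:\psi(s-)>0\}=O$. Then the excursion intervals of $f=\psi-c\ell$ are the $(l_\cC,r_\cC)$.
\end{itemize}
Indeed, $f\ge-c\ell$, while for $y=\ell(s)$ we have $L(y)\le s$ and $f(L(y)-)=-cy$. Thus $\underline f=-c\ell$ and $f(s-)-\underline f(s)=\psi(s-)$.

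Part (2) follows from ($*$) with $\psi=\vec1\cdot\vec q$, and from \eqref{eq:F}. If no row of $Q$ is zero, then no column of $R$ is zero, so $s\mapsto\|\vec\eta(s)\|_1$ is a homeomorphism of $\R_+$. The resulting unit speed curve satisfies \eqref{eq:good} for all $y$, so Step 3 of Section \ref{sec:curve} applies to it. The rest of (3) follows from ($*$) with $\psi=(R^\top\vec b)\cdot\vec q$ and $c=\vec b\cdot\vec\rho$, since $\vec\eta(l_\cC)=\bT(Y_\cC)$ and $\vec\eta(r_\cC)=\bT(Y_\cC+)$. \qed

\section{Scaling limits}\label{sec:limit}

We first show that the hitting times converge. We then apply Theorem \ref{thm:graph} to an infinite graph, to see that their limit increases only by jumps. This property yields convergence in $\ell^{2,m}$.

\subsection{Preliminary lemmas}

\begin{proof}[Proof of Lemma \ref{lem:matrix}]
Let $\Gamma=\lim e^{A_n}$, a positive semidefinite matrix. Matrix powers are continuous on such matrices, so $e^{tA_n}\to\Gamma^t$ for each $t>0$. The off-diagonal entries of $A_n$ are non-negative, so $e^{tA_n}$ and $\Gamma^t$ have non-negative entries. The same holds for $P=\lim_{t\downarrow0}\Gamma^t$, the orthogonal projection onto the range of $\Gamma$.

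Split the symmetric matrix $P$ into irreducible diagonal blocks. Each non-zero block is a projection, and its eigenvalue $1$ is simple by the Perron--Frobenius theorem. It therefore equals $\vec u\,\vec u^\top$ for a positive unit vector $\vec u$. Taking these vectors as columns gives $P=UU^\top$.

The matrix $U^\top\Gamma U$ is positive definite, so it equals $e^\Lambda$ with $\Lambda$ symmetric, and $\Gamma^t=Ue^{t\Lambda}U^\top$. Since $e^{t\Lambda}=U^\top\Gamma^tU$ has non-negative entries for all $t>0$, the off-diagonal entries of $\Lambda$ are non-negative. The last assertion follows from $(\alpha-A_n)^{-1}=\int_0^\infty e^{-\alpha t}e^{tA_n}\,dt$ by dominated convergence.
\end{proof}

The next lemma is standard, see \cite{AL,Limic}. We give a proof which includes degenerate pairs.

\begin{lemma}\label{lem:Z}
If $\bc^n\in\ell^3_\downarrow$, $c_p^n\to c_p$ for all $p$, and $\sigma_3(\bc^n)\to\beta+\sigma_3(\bc)<\infty$, then $W^{0,\bc^n}\Rightarrow W^{\beta,\bc}$ in the Skorokhod $J_1$ topology.
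\end{lemma}

\begin{proof}
The $p$th summand of \eqref{eq:W} is $N_p(t)-c_p^2(t-\chi_p)^+$, where $N_p$ is a martingale with predictable bracket $c_p^3(t\wedge\chi_p)$. Also
\[
\E\, c_p^2(t-\chi_p)^+=c_p^2\int_0^t(1-e^{-c_pu})\,du\le c_p^3t^2/2 .
\]
By Doob's inequality, a sum over indices with $\sum c_p^3\le\varepsilon$ has expected supremum norm on $[0,t]$ at most $2\sqrt{\varepsilon t}+\varepsilon t^2/2$.

Let $p_n\to\infty$ so slowly that $\sum_{p\le p_n}|(c_p^n)^3-c_p^3|\to0$. Each fixed partial sum of $W^{0,\bc^n}$ converges in law. By the bound above, the sum of its first $p_n$ terms converges to $W^{0,\bc}$.

The remaining terms are independent of these, and satisfy $\max_{p>p_n}c_p^n\to0$ and $\sum_{p>p_n}(c_p^n)^3\to\beta$. Their martingale part has vanishing jumps, and its bracket tends to $\beta t$ in $L^1$. It converges to $\sqrt\beta B$ by the martingale central limit theorem \cite[Theorem 7.1.4]{EK}. Their monotone part has mean tending to $-\beta t^2/2$ and variance at most $t^3\sum_{p>p_n}(c_p^n)^5\to0$, so it converges locally uniformly in probability. These two limits are continuous, so the three parts may be added.
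\end{proof}

For $\bz=(\vec z_r)\in\ell^{2,m}$ and i.i.d.\ $e_r\sim\Exp(1)$ independent of $\bz$, put
\[
M_\bz(y)=\sum_r\vec z_r1_{[e_r<y\|\vec z_r\|_1]} .
\]
We identify a left-continuous non-decreasing function $M$ with $M(0)=0$ with the measure giving mass $M(y)$ to $[0,y)$, and we use vague convergence on $\R_+$.

\begin{lemma}\label{lem:sb}
Let $\bz_n$ be random elements of $\ell^{2,m}$. Suppose that $M_{\bz_n}\Rightarrow M$, where $M$ is almost surely finite and equal to the sum of its jumps. Let $\bz$ be the family of these jumps. Then $\bz\in\ell^{2,m}$ almost surely, $\bz_n\Rightarrow\bz$, and $M$ has the law of $M_\bz$.
\end{lemma}

\begin{proof}
List $\bz_n$ so that $x_r^n=\|\vec z_r^{\,n}\|_1$ is non-increasing, and put $\Sigma_n=\sum_r(x_r^n)^2$. We have
\[
\E\big[e^{-\|M_{\bz_n}(1)\|_1}\,\big|\,\bz_n\big]=\prod_r\big(1-(1-e^{-x_r^n})^2\big)\le\exp\Big(-c\sum_r\min\{x_r^n,(x_r^n)^2\}\Big)
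\]
for a universal $c>0$. If $\Sigma_n\ge1$, the last sum is at least $\sqrt{\Sigma_n}$. So for $K\ge1$ and $K'>0$,
\[
\p(\Sigma_n>K)\le\p(\|M_{\bz_n}(1)\|_1>K')+e^{K'-c\sqrt K}.
\]
Hence $(\Sigma_n)$ is tight. Given any subsequence, pass to a further one and to a Skorokhod representation in which, almost surely, $\Sigma_n\to\Sigma$ and $\vec z_r^{\,n}\to\vec z_r^{\,\prime}$ for each $r$. Use the same independent $e_r$ for all $n$. By Fatou's lemma, $\delta=\Sigma-\sum_r\|\vec z_r^{\,\prime}\|_1^2\ge0$.

Fix $y$ and $N$. The first $N$ terms of $M_{\bz_n}(y)$ converge almost surely to those of $M_{\bz'}(y)$. Put $\varepsilon=\sum_{r>N}(x_r^n)^3\le\Sigma_n^{3/2}N^{-1/2}$. Given the weights, the norm of the remainder has variance at most $y\varepsilon$, and its mean is within $y^2\varepsilon$ of $y\sum_{r>N}(x_r^n)^2$. Letting $n\to\infty$ and then $N\to\infty$, we obtain
\[
\|M_{\bz_n}(y)\|_1\to\|M_{\bz'}(y)\|_1+\delta y\quad\text{in probability.}
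\]
As a function of $y$, the right side therefore has the law of $\|M\|_1$, which is the sum of its jumps. So $\delta=0$ almost surely.

Now both the coordinates and the $\ell^2$ norms converge, so $\bz_n\to\bz'$ in $\ell^{2,m}$. The remainders above are negligible, so $M_{\bz_n}(y)\to M_{\bz'}(y)$ in probability, and $M$ has the law of $M_{\bz'}$. The terms of $M_{\bz'}$ jump at distinct times, so $\bz'$ has the law of $\bz$. This law does not depend on the subsequence.
\end{proof}

\subsection{Convergence of the hitting times}

Apply Theorem \ref{thm:graph} to $\G_n$ with $\vec d=D_n^{-1}\vec1$ and $\vec\rho=D_n\vec1$, and mark the resulting objects by $n$. Then $R_n=\mathrm{Id}+D_nA_n$ and $\sS(\cC)=\|\vM(\cC)\|_1$. In particular, $\bM_n$ has the law of $M_{\bz_n}$. Define $\vec Z_n$ by
\[
\vec F_n(\vec t)=\vec t+D_n\vec Z_n(\vec t).
\]
Its coordinates are independent, and the $i$th has exactly the law of $W^{0,\bc^n}$ with $\bc^n=\bw^{(n),i}/\sigma_2(\bw^{(n),i})$.

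Both $\bT_n$ and $\bM_n$ are functions of $\vec Z_n$. By Lemma \ref{lem:Z}, we may study them on a space where $Z_{n,i}\to Z_i$ almost surely for all $i$. There the $Z_{n,i}$ are uniformly bounded on compact sets. Moreover, if $t_n\to t$, then every limit point of $Z_{n,i}(t_n-)$ is $Z_i(t-)$ or $Z_i(t)$.

Theorem \ref{thm:graph}(1) gives $\bT_n(y)=\bM_n(y)+D_n(y\vec1+A_n\bM_n(y))$ and
\begin{equation}\label{eq:MT}
\bM_n(y)=\bT_n(y)+D_n\vec Z_n(\bT_n(y)-).
\end{equation}
Combining the two, we get
\begin{equation}\label{eq:balance}
y\vec1+A_n\bM_n(y)+\vec Z_n(\bT_n(y)-)=\vec0 .
\end{equation}

We also need a comparison principle. Let $\vec z\ge\vec0$ and $\vec t=\vec\rho y+R_n\vec z=\vec z+D_n(y\vec1+A_n\vec z)$. Then
\begin{equation}\label{eq:compare}
y\vec1+A_n\vec z+\vec Z_n(\vec t-)\le\vec0\quad\Longrightarrow\quad \bT_n(y)\le\vec t\ \text{ and }\ \bM_n(y)\le\vec z .
\end{equation}
Indeed, the hypothesis says that $\vec F_n(\vec t-)\le\vec z$. Hence $\bbX_n(\vec t-)\le-\vec\rho y$, so $\bT_n(y)\le\vec t$ and $\bM_n(y)\le\vec F_n(\vec t-)\le\vec z$.

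\begin{proposition}\label{prop:conv}
Assume \eqref{eq:AL}, that $e^{A_n}\to Ue^\Lambda U^\top$, and that almost surely $\bT_\infty(y)$ is finite for all $y$. Then almost surely, for every $y\ge0$,
\[
U\bT_\infty(y)\le\liminf_n\bM_n(y)\le\limsup_n\bM_n(y)\le U\bT_\infty(y+).
\]
Consequently $M_{\bz_n}\Rightarrow U\bT_\infty$.
\end{proposition}

\begin{proof}
If $\hat m=0$, every product with $U$ below is read as $\vec0$.

\emph{Upper bound.} Fix $y'>y$. We have $\bT_\infty(y')>\vec0$ and $\bbL(\bT_\infty(y')-)=-\vec\rho_\infty y'$. So we can choose $\vec0<\vec s<\bT_\infty(y')$ such that $\bbL(\vec s)<-\vec\rho_\infty y$ and each $Z_i$ is continuous at $(U\vec s)_i$. Let $\vec1_0$ be the indicator vector of the zero rows of $U$. Put
\[
\vec e=U\big(-\bbL(\vec s)-\vec\rho_\infty y\big)+\vec1_0,\qquad \vec b=\alpha U\vec s+\vec Z(U\vec s)+y\vec1+\vec e .
\]
Then $\vec e>\vec0$. Take $\alpha>\sup_n\lambda_n$ so large that $\vec b\ge\vec0$, which is possible because $Z_i(0)=0$. The definition of $\bbL$ gives $U^\top\vec b=(\alpha-\Lambda)\vec s$.

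By Lemma \ref{lem:matrix}, the vectors $\vec z_n=(\alpha-A_n)^{-1}\vec b$ are non-negative and converge to $U\vec s$. Moreover,
\[
A_n\vec z_n=\alpha\vec z_n-\vec b\to-\vec Z(U\vec s)-y\vec1-\vec e .
\]
Since $D_n\to0$, the points $\vec t_n=\vec z_n+D_n(y\vec1+A_n\vec z_n)$ converge to $U\vec s$. Therefore
\[
y\vec1+A_n\vec z_n+\vec Z_n(\vec t_n-)\to-\vec e<\vec0 .
\]
By \eqref{eq:compare}, $\bT_n(y)$ is bounded and $\limsup\bM_n(y)\le U\vec s\le U\bT_\infty(y')$. Now let $y'\downarrow y$.

\emph{Lower bound.} Every subsequence has a further one along which $\bT_n(y)\to\vec t$ and $\vec Z_n(\bT_n(y)-)\to\vec\omega$. Here $\vec\omega\ge\vec Z(\vec t-)$, and $\bM_n(y)\to\vec t$ by \eqref{eq:MT}. Rewrite \eqref{eq:balance} as
\[
\bM_n(y)=(\alpha-A_n)^{-1}\big(\alpha\bM_n(y)+y\vec1+\vec Z_n(\bT_n(y)-)\big).
\]
In the limit, $\vec t=U(\alpha-\Lambda)^{-1}U^\top(\alpha\vec t+y\vec1+\vec\omega)$. Hence $\vec t=U\vec s$ with $\vec s=U^\top\vec t\ge\vec0$, and $\Lambda\vec s+U^\top\vec\omega=-\vec\rho_\infty y$. It follows that $\bbL(\vec s-)\le-\vec\rho_\infty y$, so $\vec s\ge\bT_\infty(y)$.
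\end{proof}

\subsection{One class}

We use two facts from \cite[Proposition 14]{AL}. Let $(\beta,\bc)$ be non-degenerate, $\lambda\in\R$, and $J(s)=W^{\beta,\bc}(s)+\lambda s$. Then $J(s)\to-\infty$ in probability as $s\to\infty$, and $\p(J(s)=\underline J(s))=0$ for each $s>0$.

By the first fact, $\tau(u)=\inf\{s:J(s)<-u\}$ is finite for all $u\ge0$. Set $\tau(0-)=0$. Viewing $J$ as a field in one variable, its hitting time of $-u$ is $\tau(u-)$. Thus
\begin{equation}\label{eq:tau}
J(\tau(u-)-)=-u,\qquad J(s-)>-u\ \text{ for }s<\tau(u-),\qquad J(s)\ge-u\ \text{ for }s\le\tau(u).
\end{equation}

\begin{lemma}\label{lem:rankone}
\begin{enumerate}
\item[(i)] The process $\tau$ has the law of $u\mapsto\sum_p\zeta_p1_{[\xi_p\le u]}$. Here $\boldsymbol\zeta\in\ell^2_\downarrow$ is random, and given $\boldsymbol\zeta$ the $\xi_p$ are independent with laws $\Exp(\zeta_p)$.
\item[(ii)] Almost surely, $J(s-)>-u$ whenever $\tau(u-)<s<\tau(u)$.
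\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $J(s)>\underline J(s)$, then $s\in[\tau(u-),\tau(u))$ for $u=-\underline J(s)$. By the second fact and Fubini's theorem, these intervals cover almost every $s$. So $\tau$ is the sum of its jumps.

Let $\bc^n$ list $c_1,\dots,c_n$ and $n$ copies of $(\beta/n)^{1/3}$ in non-increasing order. Non-degeneracy gives $\sigma_2(\bc^n)\to\infty$, so the weights $\bc^n/\sigma_2(\bc^n)$ satisfy \eqref{eq:AL} with limit $(\beta,\bc)$. For large $n$ take $m=1$ and $Q^{(n)}=\sigma_2(\bc^n)+\lambda$. Then $A_n=\lambda$ and $\bbL=J$. Proposition \ref{prop:conv} and Lemma \ref{lem:sb} now give (i).

(ii) Fix a rational $s_0>0$. Condition on $B$ and on the processes $1_{[\chi_p\le\,\cdot\,]}$ up to time $s_0$. Then $J'=J(s_0+\cdot)-J(s_0)$ is a process of the same kind. It has the same $\beta$, the entries $c_p$ with $\chi_p\le s_0$ are deleted, and
\[
\lambda'=\lambda-\beta s_0-\sum_pc_p^21_{[\chi_p\le s_0]} .
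\]
The last sum has mean at most $s_0\sigma_3(\bc)$. So $\lambda'$ is finite and the new pair is non-degenerate. By (i), the passage time process $\tau'$ of $J'$ almost surely has no jump at $u_0=J(s_0)-\underline J(s_0)$. Discard the exceptional events for all rational $s_0$.

Suppose that $\tau(u-)<s<\tau(u)$ and $J(s-)\le-u$. Choose a rational $s_0\in(\tau(u-),s)$. Then $\underline J(s_0)=-u$ by \eqref{eq:tau}, and
\[
\tau'(u_0-)\le s-s_0<\tau(u)-s_0=\tau'(u_0),
\]
a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:limit}}

\emph{Part (1).} We show that $\|\bM_n(1)\|_1\to\infty$ almost surely on the space where $\vec Z_n\to\vec Z$. Suppose that it stays bounded along a subsequence. If $T_{n,i}(1)>K$, then $M_{n,i}(1)\ge F_{n,i}(K)=K+o(1)$. So $\bT_n(1)$ is bounded too, and $\bT_n(1)-\bM_n(1)\to\vec0$ by \eqref{eq:MT}.

By the Perron--Frobenius theorem, $A_n$ has a non-negative unit eigenvector $\vec u_n$ for $\lambda_n$. We may assume that $\vec u_n\to\vec u$. By \eqref{eq:balance},
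\[
\lambda_n\,\vec u_n\cdot\bM_n(1)=-\vec u_n\cdot\big(\vec1+\vec Z_n(\bT_n(1)-)\big).
\]
The right side is bounded, so $M_{n,i}(1)\to0$ and $T_{n,i}(1)\to0$ whenever $u_i>0$. The right side then tends to $-\|\vec u\|_1<0$, whereas the left side is eventually non-negative. This is a contradiction.

Hence $\|\bM_n(1)\|_1\to\infty$ in probability. In the coupling with the graph, $\E[\|\bM_n(1)\|_1\mid\G_n]\le\sum_\cC\|\vM(\cC)\|_1^2$. Part (1) follows from Markov's inequality.

\emph{Part (2).} By Proposition \ref{prop:conv} and Lemma \ref{lem:sb}, it suffices to show that $\bT_\infty$ is finite and is the sum of its jumps. We may assume that $\hat m\ge1$. Let $\Lambda^\circ$ be $\Lambda$ with its diagonal set to zero. The $a$th coordinate of $\bbL(\vec s)$ is $J_a(s_a)+(\Lambda^\circ\vec s)_a$, where
\[
J_a(s)=\Lambda_{a,a}s+\sum_iU_{i,a}Z_i(U_{i,a}s).
\]
The $J_a$ are independent because the classes are disjoint. For $u>0$, the process $uW^{\beta,\bc}(u\,\cdot)$ has the law of $W^{u^3\beta,u\bc}$. Adding independent processes \eqref{eq:W} adds the $\beta$'s and merges the sequences $\bc$. Each class contains a non-degenerate block, so Lemma \ref{lem:rankone} applies to each $J_a$. Denote the corresponding objects by $\tau_a$ and $\boldsymbol\zeta^a$.

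Given the $\boldsymbol\zeta^a$, the process $\vec F(\vec t)=(\tau_a(t_a))_a$ is that of \eqref{eq:X} for the graph
\[
\G\big((\boldsymbol\zeta^1,\dots,\boldsymbol\zeta^{\hat m}),\Lambda^\circ\big),\qquad \vec d=\vec1 .
\]
Apply Theorem \ref{thm:graph} to this graph with direction $\vec\rho_\infty$. From now on the notation of Sections \ref{sec:bfw} and \ref{sec:graphproof} refers to it. We claim that $\bT_\infty=\bM$, which will prove (2).

Since $M_a(y)=\tau_a(T_a(y)-)$, \eqref{eq:tau} gives
\[
\bbL(\bM(y)-)=-\bT(y)+\Lambda^\circ\bM(y)=-\vec\rho_\infty y .
\]
Conversely, suppose that $\bbL(\vec s-)\le-\vec\rho_\infty y$, and put $\vec t=\vec\rho_\infty y+\Lambda^\circ\vec s$. Then $J_a(s_a-)\le-t_a$ for all $a$, so $\vec F(\vec t-)\le\vec s$ by \eqref{eq:tau}. Hence $\bbX(\vec t-)\le-\vec\rho_\infty y$. This gives $\bT(y)\le\vec t$ and $\bM(y)\le\vec F(\vec t-)\le\vec s$, as claimed.

\emph{Part (3).} By Lemma \ref{lem:T}, each coordinate of $\bM=\bT_\infty$ is strictly increasing. Also $\bM$ is unbounded, because $\bbL$ is locally bounded. So $s\mapsto\|\vec\mu(s)\|_1$ is a homeomorphism of $\R_+$. Let $\vec\gamma$ be the unit speed reparametrization of $\vec\mu$. It is determined by the $\tau_a$, and hence by $\bbL$.

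The increments of $\vec\mu$ over the intervals $(l_\cC,r_\cC)$ are the jumps of $\bM$. Since $\vec\eta=\vec\rho_\infty\ell+\Lambda^\circ\vec\mu$, we have
\[
\vec1\cdot(\bbL\circ\vec\mu)=\psi-\|\vec\rho_\infty\|_1\,\ell,\qquad \psi=\sum_a\big(J_a\circ\mu_a+\eta_a\big).
\]
It remains to check that $\psi$ satisfies ($*$). Each summand is non-negative by \eqref{eq:tau}, because $\vec q\ge\vec0$ means that $\mu_a\le\tau_a\circ\eta_a$.

For $y>0$, the curve $\vec\mu$ approaches $\bM(y)$ strictly from below in every coordinate. The identity $\bbL(\bM(y)-)=-\vec\rho_\infty y$ thus gives $\psi(L(y)-)=0$. Letting $y\downarrow Y_\cC$ in the same identity gives $\psi(r_\cC)=0$. As $\psi\ge0$ has no negative jumps, $\psi(r_\cC-)=0$. So $\psi(s-)=0$ for $s\notin O$.

Let $s\in(l_\cC,r_\cC)$, with $k$ and $\phi$ as in \eqref{eq:side}, and choose $a$ with $g_a^k>0$. Since $\psi(s-)\ge J_a(\mu_a(s)-)+\eta_a(s)$, it suffices to show that $J_a(\mu_a(s)-)>-\eta_a(s)$.

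If $k\ge1$, then \eqref{eq:between} gives $t_a^{k-1}<t_a^k$, and every type $a$ vertex counted in $\vec a^{\,k+1}$ has its clock strictly below $t_a^k$. Hence $\mu_a(s)<\tau_a(t_a^k-)\le\tau_a(\eta_a(s)-)$, and \eqref{eq:tau} applies.

If $k=0$, then $\phi>0$ and $a$ is the type of the root. As $\Lambda^\circ_{a,a}=0$, we have $\eta_a(s)=t_a^0$. By \eqref{eq:F}, $\tau_a(t_a^0-)<\mu_a(s)<\tau_a(t_a^0)$, and Lemma \ref{lem:rankone}(ii) applies. \qed

\end{document}
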